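\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\slack}{\mathsf{slack}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Near-Linear Propagation-Complete Encodings\\ of Pseudo-Boolean Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every pseudo-Boolean constraint $\sum_{i=1}^n a_ix_i\le K$ with coefficients at most $W$ has a propagation-complete (that is, arc-consistent) CNF encoding with $O(n\log^3 n\log^2(nW))$ clauses, all of them Horn and of width at most three. For polynomially bounded coefficients, this is $O(n\log^5 n)$. The smallest encoding previously known with this guarantee has $O(n^2\log^2 n\log W)$ clauses, because it checks the constraint separately for each variable. When the coefficients occupy polylogarithmically many binary orders of magnitude, our encoding has size $n\log W\cdot\mathrm{polylog}(n)$. In the worst case this is optimal up to polylogarithmic factors in $n$ among bounded-width encodings, even those with no propagation guarantee. The construction rests on two techniques: \emph{feedback scanning}, which lets unit propagation reuse one adder for a long sequence of tests, and \emph{checksum routing}, which prevents a true variable from being counted against itself.
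\end{abstract}

\section{Introduction}

A \emph{pseudo-Boolean} (PB) constraint is a linear inequality over boolean variables,
\begin{equation}\label{eq:pb}
  a_1x_1+\dots+a_nx_n\le K.
\end{equation}
Such constraints express capacities, budgets and bounds on objective functions, and their translation into conjunctive normal form (CNF) has a large literature (see, e.g., \cite{een,bbr,abio,mps,linear}). After negating variables and discarding trivial cases, we may assume that $n\ge2$, that the $a_i$ are integers between $1$ and $W$, and that $K$ is an integer with $0\le K<\sum_i a_i$. Cardinality constraints are the case $W=1$.

One wants an encoding to be small, and one wants it to be \emph{propagation complete}: unit propagation should fix every input variable that the constraint forces. These goals compete. Krapivin, Przybocki, and Subercaseaux~\cite{kps} recently found cardinality encodings with $2n+o(n)$ clauses for small $K$, which is asymptotically optimal, but for general $K$ they had to give up propagation completeness. This raises the question of how much the property costs. For cardinality constraints it costs at most a logarithmic factor, thanks to sorting networks~\cite{een,asin,kps}. For PB constraints, the best known overhead has been a factor of $n$.

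Indeed, it was open for some time whether PB constraints have propagation-complete encodings of polynomial size at all. Bailleux, Boufkhad, and Roussel~\cite{bbr} settled this in 2009 with the \emph{polynomial watchdog}, using $O(n^3\log n\log W)$ clauses, and asked for something more compact. Ab\'io et al.~\cite{abio} obtained $O(n^3\log W)$ clauses from decision diagrams. Manthey, Philipp, and Steinke~\cite{mps} reached $O(n^2\log^2 n\log W)$ in 2014, and to our knowledge this bound has not been substantially improved. (There are also encodings with $O(nK)$ clauses~\cite{swc}, but this can be exponential in the length of the constraint.) All three constructions first build a formula that detects violations and then make one copy of it for each variable. A single copy needs only $O(n\log^2 n\log W)$ clauses~\cite{mps}, so the quadratic term comes entirely from the copying. See also Bailleux~\cite{bailleux} for questions on the relative cost of detecting violations and of propagating.

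Our main result is that the copying can be avoided. Call each set $\{i : 2^d\le a_i<2^{d+1}\}$ a \emph{class}, and let $\kappa\le\min(n,1+\log W)$ be the number of nonempty classes.

\begin{theorem}[Checksum Encoding]\label{thm:main}
Constraint~\eqref{eq:pb} has a propagation-complete encoding with
\[
  O\big(n\,(\kappa+\log^2 n)\,\log^2 n\,\log(nW)\big)
\]
clauses and auxiliary variables. Every clause is Horn and has at most three literals, and the encoding can be constructed in deterministic polynomial time.
\end{theorem}

In particular, $O(n\log^3 n\log^2(nW))$ clauses always suffice, and $O(n\log^5n)$ suffice when $W=n^{O(1)}$. The bound is polynomially smaller than that of~\cite{mps} whenever $\kappa\le n^{1-\varepsilon}$, however long the coefficients are. It gives no improvement when $\kappa=\Theta(n)$.

When $\kappa$ is polylogarithmic in $n$, the encoding is within a polylogarithmic factor of the $n\log W$ bits needed to write the constraint down. A standard counting argument shows that this much is necessary, already for $\kappa=1$:

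\begin{theorem}\label{thm:lower}
For all integers $1\le r\le n/4$, there is a PB constraint on $n$ variables, with all coefficients in $[2^r,2^{r+1})$, every encoding of which has $\Omega(nr/\log n)$ literal occurrences.
\end{theorem}

Theorem~\ref{thm:lower} makes no assumption about propagation. Thus, for $\kappa=\log^{O(1)}n$ and $\log W\le n/4$, the worst-case length of an encoding is $n\log(2W)$ up to polylogarithmic factors in $n$, whether or not we require propagation completeness.

There are two obstacles to sharing one adder among all the variables. The first is that each variable needs its own comparison. \emph{Feedback scanning} (Section~\ref{sec:scan}) connects the outputs of a watchdog to its inputs, so that each successful comparison loads the next one. The second obstacle is more serious. We must derive $\overline{x_i}$ when $a_i$ exceeds the remaining capacity, but only if $x_i$ is not already true, and unit propagation cannot ask whether a variable is unassigned. \emph{Checksum routing} (Section~\ref{sec:checksum}) indexes each comparison by a checksum of the assignment that it tests. All comparisons that could wrongly refute a true variable then have the same index, and the comparison at that index fails.

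Several ingredients are classical. The adder is the watchdog of~\cite{bbr}, built from sorting networks as in~\cite{een,mps}. The link between unit propagation and monotone circuits is due to Bessiere et al.~\cite{bessiere}, and Rivest~\cite{rivest} showed that feedback can make monotone circuits smaller. Our checksum is that of Varshamov and Tenengolts~\cite{vt}. Lemma~\ref{lem:views} refines the pseudo-complements of Berkowitz~\cite{berkowitz} and their simultaneous computation by Valiant~\cite{valiant}.

\paragraph{Proofs.} Theorem~\ref{thm:main} is proved in Section~\ref{sec:checksum}, except for one technical lemma. That lemma and Theorem~\ref{thm:lower} are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and those in size bounds are taken to be at least $1$. We write $[\pi]\in\{0,1\}$ for the truth value of a statement $\pi$. Bits of an integer are numbered from $0$, starting with the least significant.

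We identify an assignment with its set $A\subseteq\{1,\dots,n\}$ of true variables and write $a(A)=\sum_{i\in A}a_i$, and similarly for other weight vectors. The set $A$ is \emph{feasible} if $\slack(A):=K-a(A)$ is nonnegative. A variable $i\notin A$ is \emph{blocked} by a feasible set $A$ if $a_i>\slack(A)$.

\begin{definition}[CNF Encoding]
A CNF formula $\varphi$, over the input variables $x_1,\dots,x_n$ and some auxiliary variables, \emph{encodes} a constraint if the assignments to the inputs that extend to models of $\varphi$ are exactly those that satisfy the constraint.
\end{definition}

\begin{definition}[Propagation Completeness~\cite{ksv}]
An encoding $\varphi$ is \emph{propagation complete} if, whenever a set $\alpha$ of input literals and an input literal $\ell$ satisfy $\varphi\land\alpha\models\ell$, unit propagation on $\varphi\land\alpha$ derives $\ell$ or a conflict.
\end{definition}

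A \emph{monotone program} is a circuit made of constants and binary $\land$ and $\lor$ gates, in which cycles are allowed. Its inputs and gates are called \emph{signals}. On a given input, the gates take the least values that satisfy all the gate equations; these values are reached by starting from $0$ and re-evaluating gates until nothing changes. If one program feeds another with no wires going back, the two can be evaluated in that order.

\begin{lemma}\label{lem:cnf}
Suppose that a monotone program with $s$ gates has output gates $f_1,\dots,f_n$ such that, on every feasible input $A$,
\begin{enumerate}
\item[(S)] $f_i=0$ for every $i\in A$, and
\item[(C)] $f_i=1$ for every $i$ blocked by $A$.
\end{enumerate}
Then \eqref{eq:pb} has a propagation-complete encoding with $s$ auxiliary variables and at most $2s+n$ Horn clauses of width at most three.
\end{lemma}

\begin{proof}
Use one auxiliary variable per gate. Include $(\overline p\lor\overline q\lor g)$ for a gate $g=p\land q$, include $(\overline p\lor g)$ and $(\overline q\lor g)$ for $g=p\lor q$, and include $(g)$ for $g=1$. Finally, include $(\overline{f_i}\lor\overline{x_i})$ for each $i$. From the literals $x_i$ with $i\in A$, unit propagation derives every gate whose value on $A$ is $1$.

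If $A$ is feasible, then by (S) the values of the gates give a model. If $A$ is infeasible, take a maximal feasible $A'\subseteq A$ and some $i\in A\setminus A'$. Then $A'$ blocks $i$, so by (C) unit propagation derives $f_i$ and reaches a conflict. Hence the formula is an encoding.

Now let $\varphi\land\alpha\models\ell$ with $\ell\notin\alpha$, and let $A$ be the set of variables that are positive in $\alpha$. If $\alpha$ is contradictory or $A$ is infeasible, unit propagation finds a conflict. Otherwise $A$ is a solution consistent with $\alpha$, so $\ell=\overline{x_i}$ for some $i\notin A$. The set $A\cup\{i\}$ is also consistent with $\alpha$, so it must be infeasible. By (C), unit propagation derives $f_i$ and then $\overline{x_i}$.
\end{proof}

An integer $y\in\{0,\dots,m\}$ is given \emph{in unary} by the signals $[y\ge1],\dots,[y\ge m]$. We use three standard facts.
\begin{itemize}
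\item Batcher's networks~\cite{batcher} count the true signals among $m$ given ones, in unary, with $O(m\log^2m)$ gates. They add (\emph{merge}) two unary numbers with $m$ signals in total using $O(m\log m)$ gates.
\item A nondecreasing function of a unary number is available in unary for free, since each of its signals is an existing signal or a constant.
\item A bit is given in \emph{dual-rail} form by a signal for it and a signal for its negation. By De Morgan's laws, any boolean circuit of size $s$ has a monotone dual-rail version of size $O(s)$.
\end{itemize}

\section{Feedback Scanning}\label{sec:scan}

We first recall the watchdog, and then show how a single watchdog can perform many comparisons.

\subsection{The polynomial watchdog}

\begin{lemma}[cf.~\cite{bbr,mps}]\label{lem:watchdog}
Let $Z_0,\dots,Z_Q$ be lists of at most $m$ signals each, and let $z_q$ be the number of true entries of $Z_q$. A monotone circuit with $O(mQ\log^2m)$ gates computes $\floor{2^{-Q-1}\sum_q2^qz_q}$ in unary.
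\end{lemma}

\begin{proof}
Let $R_0=z_0$ and $R_q=z_q+\floor{R_{q-1}/2}$. By induction, $R_q=\floor{2^{-q}\sum_{p\le q}2^pz_p}$, and $R_q$ is a count of at most $2m$ signals. The output is $\floor{R_Q/2}$.
\end{proof}

\subsection{Many comparisons with one watchdog}

Suppose that we want to add each of the numbers $T_1,T_2,\dots$ in turn to a weighted sum and compare the result with $K$. A monotone program cannot remove $T_1$ to make room for $T_2$, but it can hide $T_1$ under a known offset.

\begin{framed}
\noindent\textbf{Key insight:} Whenever a comparison succeeds, add $2$ to every digit position of the watchdog. This covers the bits of the old number, leaves room for those of the next one, and shifts the answer to a fresh output.
\end{framed}

\begin{lemma}[Feedback Scanning]\label{lem:scan}
Let $c_1,\dots,c_n$ and $K$ be nonnegative integers with $\sum_ic_i<2^Q$ and $K<2^Q$. Let $T_1,\dots,T_m$ be $Q$-bit numbers whose bits $T_{j,q}$ are given as signals. There is a monotone program with $O((n+m)Q\log^2(n+m))$ gates and outputs $F_1,\dots,F_m$ such that, on every input $A$,
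\[
  F_j=1\iff c(A)+T_{j'}>K\ \text{ for all } j'\le j.
\]
\end{lemma}

\begin{proof}
Put $C=2^{Q+1}$, $F_0=1$ and $T_{m+1}=0$. For the moment, treat $F_1,\dots,F_m$ as inputs. Form lists $Z_0,\dots,Z_Q$ as follows:
\begin{itemize}
\item $Z_q$ contains $x_i$ if bit $q$ of $c_i$ is $1$, and the constant $1$ if bit $q$ of $C-K-1$ is $1$;
\item for $q<Q$ and $1\le j\le m$, the list $Z_q$ contains $F_j$ and $F_j\lor(F_{j-1}\land T_{j,q})$;
\item $Z_0$ contains two further copies of each of $F_1,\dots,F_m$.
\end{itemize}
Suppose that $(F_1,\dots,F_m)$ consists of $\tau$ ones followed by zeros. The second item contributes $2\tau+T_{\tau+1,q}$ true entries to $Z_q$, so
\[
  \sum_q2^qz_q=c(A)+(C-K-1)+T_{\tau+1}+2\tau(2^Q-1)+2\tau
  =C\tau+C+\big(c(A)+T_{\tau+1}-K-1\big).
\]
The last parenthesis lies strictly between $-C$ and $C$. Therefore Lemma~\ref{lem:watchdog} computes
\[
  R=\tau+[\,c(A)+T_{\tau+1}>K\,].
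\]

Now close the loop by making each $F_j$ the gate $F_{j-1}\land[R\ge j]$. In every solution of the gate equations, $(F_1,\dots,F_m)$ has the form assumed above, and $\tau=\min(m,R)$. This holds exactly when $\tau=m$ or $c(A)+T_{\tau+1}\le K$, and every such $\tau$ gives a solution. All other gates are monotone functions of the $F_j$ and the inputs, so the least solution is the one with the least such $\tau$. This is the claim.
\end{proof}

\section{The Checksum Encoding}\label{sec:checksum}

In this section we prove Theorem~\ref{thm:main}. We begin with an example of why scanning alone does not suffice. We then build the outputs $f_i$ of Lemma~\ref{lem:cnf}, one class at a time.

\subsection{Two ways to index a scan}

Consider $4y_0+5y_1+6y_2+7y_3\le11$, and scan the coefficients from largest to smallest, passing each one that exceeds the slack. On input $\{y_1\}$, the scan passes $y_3$ and stops at $y_2$. On input $\{y_2\}$, it passes $y_3$ and $y_2$ and stops at $y_1$. By monotonicity, the position of $y_2$ is also passed on the feasible input $\{y_1,y_2\}$. So we may not conclude $\overline{y_2}$ from the fact that its position was passed.

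Now give the position of $y_l$ the label $l+\chi$, where the \emph{checksum} $\chi$ is the sum of the indices of the true variables. On input $\{y_1\}$, the scan passes label $4$ and stops at $3$. On input $\{y_2\}$, it passes $5$ and $4$ and again stops at $3$, which is the checksum of $\{y_1,y_2\}$.

\begin{framed}
\noindent\textbf{Key insight:} Deleting any element of a feasible set and putting it back gives the same checksum. If the scan is indexed by checksums, then the true variables all consult the same comparison, and that comparison fails.
\end{framed}

What remains is to carry information between variables and checksums. This is a cyclic shift by $\chi$. The difficulty is that a monotone program, on a given input, also performs the shifts belonging to all subsets of that input, and these must not interfere.

\subsection{Pinning a class}

Let $Q=\lceil\log(4nW)\rceil$; all numbers that we pass to Lemma~\ref{lem:scan} are less than $2^Q$. Fix a nonempty class $I$, with coefficients in $[w,2w)$, and let $N=|I|$. Let $M=2^h$ be the least power of two with $M\ge2N$. Rename the variables of $I$ as $y_0,\dots,y_{N-1}$, so that their coefficients satisfy $w_0\le\dots\le w_{N-1}$. For $N\le l<M$, let $y_l$ be the constant $0$ and let $w_l=2w$.

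A variable of $I$ can be blocked only if the slack is less than $2w$, in which case at most one more variable of $I$ can become true. We turn this into a statement about cardinality.

\begin{lemma}\label{lem:pin}
A monotone program with $O(nQ\log^2n)$ gates computes signals $u_1,\dots,u_N$ with the following property. Let $A$ be feasible, and let $X$ be the set of true signals in $V:=\{y_0,\dots,y_{M-1},u_1,\dots,u_N\}$. Then $|X|\le N$, and if $\slack(A)<2w$, then $|X|\ge N-1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:scan} with $c_i=a_i-w[i\in I]$ and the constants $T_j=(N-j+1)w$ for $1\le j\le N$, and let $u_j=F_j$. With $k=|A\cap I|$, the $j$th comparison succeeds exactly when $(N-j+1-k)w>\slack(A)$. It fails for $j>N-k$. If $\slack(A)<2w$, it succeeds for all $j\le N-k-1$.
\end{proof}

From now on, $A$ is feasible and $X$ is as in Lemma~\ref{lem:pin}. We call $X$ \emph{open} if $|X|=N-1$ and \emph{full} if $|X|=N$. For $X'\subseteq V$, put
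\[
  \chi(X')=\sum_{y_l\in X'}l\qquad\text{and}\qquad w(X')=\sum_{y_l\in X'}w_l .
\]
Thus $a(A)=a(A\setminus I)+w(X)$.

\subsection{Views}

For $0\le b\le h$, a \emph{block at level $b$} is a set $\{y_l: l\equiv\rho\pmod{2^b}\}$, where $0\le\rho<2^b$ is its \emph{residue}. The \emph{root} is the only block at level $0$, and the blocks at level $h$ are singletons. A block at level $b<h$ with residue $\rho$ has two \emph{children} $B_0$ and $B_1$ at level $b+1$, where $B_\varepsilon$ has residue $\rho+\varepsilon2^b$.

For a block $B$ and a parity $\gamma\in\{0,1\}$, let
\[
  \cS(B,\gamma)=\{X'\subseteq X: |X'|=N-1\text{ and }|X'\cap B|\equiv\gamma\pmod 2\}.
\]
Call the pair $(B,\gamma)$ \emph{reliable} unless $X$ is full and $|X\cap B|\equiv\gamma\pmod2$. For a reliable pair,
\begin{equation}\label{eq:shadow}
  \cS(B,\gamma)=\begin{cases}
   \{X\} & \text{if $X$ is open and $|X\cap B|\equiv\gamma\pmod 2$},\\
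   \{X\setminus\{y\}: y\in X\cap B\} & \text{if $X$ is full},\\
   \emptyset & \text{otherwise.}
  \end{cases}
\end{equation}
So when $X$ is full, the parity records that the missing element lies in $B$.

A \emph{view} at $(B,\gamma)$ of a property $\pi$ is a signal that, whenever $(B,\gamma)$ is reliable, is true if and only if some $X'\in\cS(B,\gamma)$ satisfies $\pi$. Nothing is required of it when the pair is unreliable. The following lemma is proved in Appendix~\ref{app:views}.

\begin{lemma}\label{lem:views}
A monotone circuit on $V$ with $O(MQ\log^4M)$ gates computes the signals $e_l=[\,|X\setminus\{y_l\}|\ge N\,]$ for all $l$, together with views of the following properties for all $\gamma,\beta\in\{0,1\}$:
\begin{enumerate}
\item[(i)] at $(B,\gamma)$, for each child $B$ of a block at level $b$ with residue $\rho$: ``bit $b$ of $\chi(X')+\rho$ is $\beta$'';
\item[(ii)] at $(B,\gamma)$, for each block $B$ with sibling $B'$: ``$|X'\cap B'|\equiv\beta\pmod2$'';
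\item[(iii)] at $(\{y_l\},\gamma)$, for each $l$ and each $q<Q$: ``bit $q$ of $w(X')+w_l$ is $1$''.
\end{enumerate}
\end{lemma}

By \eqref{eq:shadow}, for a reliable pair, each of these properties holds either for all members of $\cS(B,\gamma)$ or for none. For (i), this is because the indices in $B$ agree modulo $2^{b+1}$.

\subsection{Checksum routing}

We now define a butterfly-like graph. Its vertices, called \emph{cells}, are the triples $(B,\gamma,z)$, where $B$ is a block at some level $b$, $\gamma\in\{0,1\}$, and $0\le z<M/2^b$. Cells at level $h$ are \emph{leaf cells}, and cells at level $0$ are \emph{root cells}. The number $z$ will hold the high-order bits of a checksum.

Let $P$ be a block at level $b<h$ with residue $\rho$ and children $B_0,B_1$. For each $(\gamma_0,\gamma_1,\beta)\in\{0,1\}^3$, define the \emph{switch} $s_P(\gamma_0,\gamma_1,\beta)$ to be the conjunction of four signals: for both $\varepsilon\in\{0,1\}$, the views at $(B_\varepsilon,\gamma_\varepsilon)$ of
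\[
  \text{``bit $b$ of $\chi(X')+\rho$ is $\beta$''}\qquad\text{and}\qquad
  \text{``$|X'\cap B_{1-\varepsilon}|\equiv\gamma_{1-\varepsilon}\pmod2$''.}
\]
For each $\varepsilon\in\{0,1\}$ and $0\le z<M/2^{b+1}$, this switch controls an edge between
\begin{equation}\label{eq:edge}
  (B_\varepsilon,\ \gamma_\varepsilon,\ z)\qquad\text{and}\qquad\big(P,\ \gamma_0\oplus\gamma_1,\ 2z+(\beta\oplus\varepsilon)\big).
\end{equation}
An edge is \emph{enabled} if its switch is true. There are $8M$ edges between any two consecutive levels.

When $X$ is full, call a cell $(B,\gamma,z)$ at level $b$ \emph{good} if
\[
  \gamma\equiv|X\cap B|-1\pmod2\qquad\text{and}\qquad z=\floor{(\chi(X)\bmod M)/2^b}.
\]
Each block has exactly one good cell, and its pair $(B,\gamma)$ is reliable.

\begin{lemma}[Checksum Routing]\label{lem:route}
The enabled edges have the following structure.
\begin{enumerate}
\item[(a)] If $|X|\le N-2$, then no edge is enabled.
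\item[(b)] If $X$ is open, then the enabled edges form $M$ vertex-disjoint paths $\Pi_0,\dots,\Pi_{M-1}$. The path $\Pi_l$ has one cell on each level. It joins the leaf cell $(\{y_l\},[y_l\in X],0)$ to the root cell with parity $|X\cap\mathrm{root}|\bmod2$ and third coordinate $(\chi(X)+l)\bmod M$.
\item[(c)] If $X$ is full, then an enabled edge with one good endpoint has two good endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), all pairs are reliable and all the sets $\cS(B,\gamma)$ are empty, so every view is false.

In case (b), all pairs are again reliable. Hence exactly one switch of each block $P$ is true: the one where $\gamma_\varepsilon=|X\cap B_\varepsilon|\bmod2$ and $\beta$ is bit $b$ of $\chi(X)+\rho$. So exactly $M$ edges are enabled between any two consecutive levels. Given $l$, let $\eta=(\chi(X)+l)\bmod M$. At level $b$, let $\Pi_l$ visit the cell $(B,\,|X\cap B|\bmod2,\,\floor{\eta/2^b})$, where $B$ is the block containing $y_l$. If $y_l$ lies in the child $B_\varepsilon$ of $P$, then $l\equiv\rho+\varepsilon2^b\pmod{2^{b+1}}$, so bit $b$ of $\eta$ is $\beta\oplus\varepsilon$. By \eqref{eq:edge}, consecutive cells of $\Pi_l$ are joined by enabled edges. The cell at level $b$ determines $l\bmod2^b$, hence $\eta\bmod2^b$, and it also determines $\floor{\eta/2^b}$. It therefore determines $l$. So the paths are disjoint, and they account for all enabled edges.

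In case (c), suppose that the edge \eqref{eq:edge} is enabled and has a good endpoint. We first choose $\delta\in\{0,1\}$ with $\gamma_\delta\equiv|X\cap B_\delta|-1\pmod2$. If the child cell is good, take $\delta=\varepsilon$. Otherwise the parent cell is good, so $\gamma_0+\gamma_1\equiv|X\cap P|-1\pmod 2$, and exactly one $\delta$ has this property.

The pair $(B_\delta,\gamma_\delta)$ is reliable, and its two views in the switch are true. By \eqref{eq:shadow}, they describe $X\setminus\{y_l\}$ for some $y_l\in X\cap B_\delta$. Thus $\gamma_{1-\delta}\equiv|X\cap B_{1-\delta}|\pmod 2$, and $\beta$ is bit $b$ of $\chi(X)-l+\rho$. Since $l\equiv\rho+\delta2^b\pmod{2^{b+1}}$, writing $\xi$ for bit $b$ of $\chi(X)$ we get
\[
  \gamma_0+\gamma_1\equiv|X\cap P|-1\pmod2\qquad\text{and}\qquad\beta=\xi\oplus\delta .
\]
So the parent cell has the good parity, and its third coordinate is $2z+(\xi\oplus\delta\oplus\varepsilon)$. If the child cell is good, then $\delta=\varepsilon$, and this coordinate equals $\floor{(\chi(X)\bmod M)/2^b}$; hence the parent cell is good. If the parent cell is good, then the last bit of this coordinate is $\xi$. This forces $\delta=\varepsilon$ and $z=\floor{(\chi(X)\bmod M)/2^{b+1}}$; hence the child cell is good.
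\end{proof}

\subsection{The encoding}

The program for the class $I$ uses the graph once in each direction, with scans in between.
\begin{enumerate}
\item \emph{Gather.} Give each cell $Q$ signals. At the leaf cell $(\{y_l\},\gamma,0)$, these are the views of Lemma~\ref{lem:views}(iii). At any other cell, signal $q$ is the disjunction, over its edges to cells of child blocks, of the switch conjoined with signal $q$ of the other endpoint. Let $T_{\gamma,\eta}$ be the number whose bits are the signals of $(\mathrm{root},\gamma,\eta)$, with $\eta$ taken modulo $M$.
\item \emph{Scan.} For each $\gamma\in\{0,1\}$ and $\sigma\in\{0,M/2\}$, apply Lemma~\ref{lem:scan} with $c_i=a_i[i\notin I]$ and the list $T_{\gamma,\sigma-1},T_{\gamma,\sigma-2},\dots,T_{\gamma,\sigma-M}$. The \emph{flag} of $(\mathrm{root},\gamma,\eta)$ is the disjunction of the two outputs that correspond to $T_{\gamma,\eta}$.
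\item \emph{Scatter.} Give each cell one further signal. At a root cell, it is the flag. At any other cell, it is the disjunction, over its edges to cells of the parent block, of the switch conjoined with the signal of the other endpoint. Let $g_l$ be this signal at $(\{y_l\},0,0)$.
\end{enumerate}
For $l<N$, the output for the variable $y_l$ is $g_l\lor e_l$. The only cycles in the program are those inside the applications of Lemma~\ref{lem:scan}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build the program above for every nonempty class and check the hypotheses of Lemma~\ref{lem:cnf}. Fix a feasible $A$ and a variable $y_l$ with $l<N$ in some class $I$.

For (S), suppose that $y_l$ is true. Since $|X|\le N$, we have $e_l=0$. If $X$ is not full, then by Lemma~\ref{lem:route}(a) and (b), no enabled edge touches $(\{y_l\},0,0)$, so $g_l=0$.

Suppose instead that $X$ is full, and let $T$ be the number gathered at the good root cell. By Lemma~\ref{lem:route}(c), every $1$-bit of $T$ comes from some good leaf cell $(\{y_{l'}\},\gamma,0)$. The pair of that cell is reliable, and by \eqref{eq:shadow} the only set it can describe is $X'=X\setminus\{y_{l'}\}$ with $y_{l'}\in X$. For this set, $w(X')+w_{l'}=w(X)$. So every $1$-bit of $T$ is a $1$-bit of $w(X)$, and
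\[
  a(A\setminus I)+T\le a(A\setminus I)+w(X)=a(A)\le K.
\]
By Lemma~\ref{lem:scan}, the flag of the good root cell is false, whatever the other numbers in the scans may be. The cell $(\{y_l\},0,0)$ is good, so by Lemma~\ref{lem:route}(c) it can receive a flag only from the good root cell. Hence $g_l=0$.

For (C), suppose that $y_l$ is false and $w_l>\slack(A)$. Since $w_l<2w$, Lemma~\ref{lem:pin} shows that $X$ is full or open. If it is full, then $e_l=1$. If it is open, let $\gamma=|X\cap\mathrm{root}|\bmod2$. By Lemma~\ref{lem:route}(b),
\[
  T_{\gamma,\chi(X)+l'}=w(X)+w_{l'}\qquad\text{for all }0\le l'<M.
\]
The two numbers $(\sigma-1-\chi(X))\bmod M$, for $\sigma\in\{0,M/2\}$, differ by $M/2$. So one of them, say $l_0$, satisfies $l_0\ge M/2\ge N>l$. The corresponding scan begins with the entries for $l'=l_0,l_0-1,\dots,l$. Each of these has $w_{l'}\ge w_l>\slack(A)$, and thus $a(A\setminus I)+w(X)+w_{l'}>K$. Hence the root cell of $\Pi_l$ is flagged. The flag travels along $\Pi_l$ to $(\{y_l\},0,0)$, so $g_l=1$.

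It remains to count gates. For one class, Lemma~\ref{lem:pin} and the four scans use $O(nQ\log^2n)$ gates. The views use $O(MQ\log^4M)$ gates, and the switches, gathering and scattering use $O(MQ\log M)$. The values of $M$ sum to less than $4n$ over all classes, so the total is $O(\kappa nQ\log^2n+nQ\log^4n)$. Every step of the construction is explicit, and Lemma~\ref{lem:cnf} completes the proof.
\end{proof}

The theorem extends to \emph{reified} constraints, which are needed when a PB constraint occurs inside a larger formula.

\begin{corollary}
The constraint $v\leftrightarrow\big(\sum_ia_ix_i\le K\big)$ has a propagation-complete encoding, over the inputs $v,x_1,\dots,x_n$, whose size satisfies the bound of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Let $S=\sum_ia_i$. Apply Theorem~\ref{thm:main}, with disjoint auxiliary variables, to
\[
  \sum_ia_ix_i+(S-K)v\le S\qquad\text{and}\qquad\sum_ia_i\overline{x_i}+(K+1)\overline v\le S.
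\]
These express the two directions of the equivalence, and each has at most $\kappa+1$ classes and coefficients at most $nW$. If $v$ is assigned, one of them is vacuous and the other is the entire constraint. If $v$ is unassigned, the only new literal that can be entailed is $v$ or $\overline v$, and it is then entailed by one of the two inequalities alone.
\end{proof}

\section{Concluding Remarks}

We have shown that propagation-complete encodings of PB constraints do not need a separate adder for each variable: a constant number of adders for each binary order of magnitude is enough. For coefficients of polylogarithmic length, this brings the size down from quadratic to near-linear.

We have not removed the factor $\kappa$. It comes only from the scans, since the views and the routing have total size $O(n\log^4n\log(nW))$ regardless of $\kappa$. Does every PB constraint have a propagation-complete encoding of size $n\log(2W)\cdot\mathrm{polylog}(n)$? Also, Theorem~\ref{thm:lower} counts literals, so it bounds the number of clauses only for bounded width. Wide clauses can beat such counting bounds for other constraints~\cite{kps2}, and we do not know whether they help here.

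Our results are asymptotic. We have not implemented the encoding or tried to minimize its logarithmic factors, and for cardinality constraints it is larger than the known encodings. Feedback scanning, however, adds only a few gates for each bit of the numbers $T_j$, beyond a watchdog with $O(n+m)$ inputs per digit. It may therefore be useful on its own when one sum must be compared with many bounds.

\begin{thebibliography}{99}

\bibitem{linear} I.~Ab\'io, V.~Mayer-Eichberger, and P.~Stuckey. Encoding linear constraints into SAT. arXiv:2005.02073, 2020.

\bibitem{abio} I.~Ab\'io, R.~Nieuwenhuis, A.~Oliveras, E.~Rodr\'iguez-Carbonell, and V.~Mayer-Eichberger. A new look at BDDs for pseudo-Boolean constraints. \emph{J. Artif. Intell. Res.}, 45:443--480, 2012.

\bibitem{asin} R.~As\'in, R.~Nieuwenhuis, A.~Oliveras, and E.~Rodr\'iguez-Carbonell. Cardinality networks: a theoretical and empirical study. \emph{Constraints}, 16(2):195--221, 2011.

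\bibitem{bailleux} O.~Bailleux. On the CNF encoding of cardinality constraints and beyond. arXiv:1012.3853, 2010.

\bibitem{bbr} O.~Bailleux, Y.~Boufkhad, and O.~Roussel. New encodings of pseudo-Boolean constraints into CNF. In \emph{SAT 2009}, pages 181--194.

\bibitem{batcher} K.~E. Batcher. Sorting networks and their applications. In \emph{AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem{berkowitz} S.~J. Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982.

\bibitem{bessiere} C.~Bessiere, G.~Katsirelos, N.~Narodytska, and T.~Walsh. Circuit complexity and decompositions of global constraints. In \emph{IJCAI 2009}. arXiv:0905.3757.

\bibitem{een} N.~E\'en and N.~S\"orensson. Translating pseudo-Boolean constraints into SAT. \emph{J. Satisf. Boolean Model. Comput.}, 2, 2006.

\bibitem{swc} S.~H\"olldobler, N.~Manthey, and P.~Steinke. A compact encoding of pseudo-Boolean constraints into SAT. In \emph{KI 2012}.

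\bibitem{kps} A.~Krapivin, B.~Przybocki, and B.~Subercaseaux. Near-optimal encodings of cardinality constraints. arXiv:2603.28954, 2026.

\bibitem{kps2} A.~Krapivin, B.~Przybocki, and B.~Subercaseaux. The CNF encoding complexity of Boolean functions. arXiv:2611.05614, 2026.

\bibitem{ksv} P.~Ku\v{c}era, P.~Savick\'y, and V.~Vorel. A lower bound on CNF encodings of the at-most-one constraint. \emph{Theoret. Comput. Sci.}, 762:51--73, 2019.

\bibitem{mps} N.~Manthey, T.~Philipp, and P.~Steinke. A more compact translation of pseudo-Boolean constraints into CNF such that generalized arc consistency is maintained. In \emph{KI 2014}, LNCS 8736, pages 123--134.

\bibitem{rivest} R.~L. Rivest. The necessity of feedback in minimal monotone combinational circuits. \emph{IEEE Trans. Comput.}, 26(6):606--607, 1977.

\bibitem{valiant} L.~G. Valiant. Negation is powerless for Boolean slice functions. \emph{SIAM J. Comput.}, 15(2):531--535, 1986.

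\bibitem{vt} R.~R. Varshamov and G.~M. Tenengolts. Codes which correct single asymmetric errors. \emph{Avtomatika i Telemekhanika}, 26(2):288--292, 1965.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:views}}\label{app:views}

Throughout, $|X|\le N$ and $|V|\le2M$. We first obtain views of properties that depend on a single count, and then combine them.

\subsection{Views of a single count}

Let $E\subseteq V$ and let $\psi$ be any function from the integers to $\{0,1\}$. For $U\subseteq V\setminus E$, define
\[
  Y_U=2|X\setminus U|+\psi(|X\cap E|).
\]

\begin{lemma}\label{lem:formula}
If $B$ is a block disjoint from $E$, then
\begin{equation}\label{eq:view}
  \bigvee_{\substack{0\le k\le|B|\\ k\equiv\gamma\ (\mathrm{mod}\ 2)}}
  \big[\,|X\cap B|\ge k\,\big]\land\big[\,Y_B\ge2N-1-2k\,\big]
\end{equation}
is a view at $(B,\gamma)$ of the property ``$\psi(|X'\cap E|)=1$''.
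\end{lemma}

\begin{proof}
Let $(B,\gamma)$ be reliable. The term for $k$ is true if and only if $k\le|X\cap B|$ and one of the following holds:
\[
  k+|X\setminus B|\ge N,\qquad\text{or}\qquad k+|X\setminus B|=N-1\ \text{ and }\ \psi(|X\cap E|)=1.
\]
The first alternative forces $X$ to be full and $k=|X\cap B|$, which reliability excludes. The second says that keeping $X\setminus B$ and $k$ elements of $X\cap B$ gives a member $X'$ of $\cS(B,\gamma)$ with $\psi(|X'\cap E|)=1$. By \eqref{eq:shadow}, every member of $\cS(B,\gamma)$ arises in this way for some $k\equiv\gamma\pmod 2$.
\end{proof}

Define the \emph{window} of $U$ to be the signals $[Y_U\ge2N-1-j]$ for $0\le j\le2|U|+1$. The window of $B$ contains all the thresholds of $Y_B$ that occur in \eqref{eq:view}. A window is a unary number: if $\omega$ of its signals are true, then its signal $j$ equals $[\omega\ge2|U|+2-j]$. Consequently, for integers $j,\Delta\ge0$ with $j+\Delta\le2|U|+1$,
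\begin{equation}\label{eq:window}
  [\,Y_U+\Delta\ge2N-1-j\,]=[\,\omega+\Delta\ge2|U|+2-j\,].
\end{equation}

\begin{lemma}\label{lem:windows}
Given $E$, $\psi$ and a level $b$, the windows of all blocks at level $b$ that are disjoint from $E$, and hence their views \eqref{eq:view}, can be computed with $O(M\log^2M)$ gates.
\end{lemma}

\begin{proof}
Let $U$ be the union of these blocks. We have
\[
  Y_U=\big(2|X\cap E|+\psi(|X\cap E|)\big)+2|X\setminus(U\cup E)|,
\]
and the first summand is a nondecreasing function of $|X\cap E|$. So two counts and one merge give the window of $U$.

Now split $U$ recursively into two parts whose numbers of blocks are as equal as possible. Compute the number of true signals in every part, by sorting within each block and merging upward. When a part $U'$ splits into $U_1$ and $U_2$, we have $Y_{U_1}=Y_{U'}+\Delta$ with $\Delta=2|X\cap U_2|\le2|U_2|$. By \eqref{eq:window}, one merge on $O(|U'|)$ signals gives the window of $U_1$, and symmetrically for $U_2$. The recursion has $O(\log M)$ layers, each of which costs $O(M\log M)$ gates. The disjunctions \eqref{eq:view} cost $O(M)$ more.
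\end{proof}

Taking $E=\emptyset$, $\psi=0$ and $b=h$, signal $0$ of the window of $\{y_l\}$ is $[\,2|X\setminus\{y_l\}|\ge2N-1\,]=e_l$.

For part (ii) of Lemma~\ref{lem:views}, let $P=B\cup B'$, and start from the window of $P$ for $E=\emptyset$ and $\psi=0$. We need the thresholds in \eqref{eq:view} for $E=B'$ and $\psi(k)=[k\equiv\beta\pmod2]$. The relevant quantity is
\[
  2|X\setminus P|+\Delta,\qquad\text{where }\Delta=2|X\cap B'|+\psi(|X\cap B'|)\le2|B'|+1.
\]
Here $\Delta$ is a nondecreasing function of $|X\cap B'|$, and we only need $j\le2|B|$. So \eqref{eq:window} applies, and one merge suffices. Over all levels, part (ii) costs $O(M\log^3M)$ gates.

\subsection{Views of weighted sums}

Let $D$ be a union of blocks at level $b$, and let $\phi$ be any function from the integers to $\{0,1\}$. We can compute views of ``$\phi(|X'\cap D|)=1$'' at all pairs of level $b$ with $O(M\log^2M)$ gates. For blocks outside $D$, apply Lemma~\ref{lem:windows} with $E=D$ and $\psi=\phi$. For blocks inside $D$, apply it with $E=V\setminus D$ and $\psi(k)=\phi(N-1-k)$, which is correct because $|X'|=N-1$.

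Next, let $c_0,\dots,c_{M-1}$ be $t$-bit weights that are constant on each block at level $b$. Let $D_q$ be the set of $y_l$ for which bit $q$ of $c_l$ is $1$, so that
\[
  c(X'):=\sum_{y_l\in X'}c_l=\sum_{q<t}2^q\,|X'\cap D_q|.
\]
Apply the previous paragraph to each $D_q$, with $\phi$ ranging over the $h+1$ bits of the count and their negations. This costs $O(tM\log^3M)$ gates.

Consider a reliable pair $(B,\gamma)$ with $\cS(B,\gamma)\ne\emptyset$. By \eqref{eq:shadow}, all members of $\cS(B,\gamma)$ have the same counts $|X'\cap D_q|$, so the views give the bits of these counts in dual-rail form. Given a $t$-bit constant $c_B$, a dual-rail adder with $O(t\log M)$ gates then computes every bit of $c(X')+c_B$ and its negation. We conjoin each output with the view for $\phi\equiv1$, so that all outputs are false for a reliable pair with $\cS(B,\gamma)=\emptyset$. The results are views of the bits of $c(X')+c_B$ and of their negations. Since a level has at most $2M$ pairs, the total cost remains $O(tM\log^3M)$.

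For part (i), use level $b+1$, the weights $c_l=l\bmod2^{b+1}$, and $c_B=\rho$. Bit $b$ of $c(X')+\rho$ equals bit $b$ of $\chi(X')+\rho$. Here $t\le h$, so all levels together cost $O(M\log^5M)$ gates. For part (iii), use level $h$, the weights $c_l=w_l$, and $c_{\{y_l\}}=w_l$, at a cost of $O(MQ\log^3M)$ gates. As $h\le Q$, the whole circuit has $O(MQ\log^4M)$ gates. This proves Lemma~\ref{lem:views}.\qed

\section{Proof of Theorem~\ref{thm:lower}}

Let $w=2^r$ and $K=(r+1)w+w-1$. Give the first $2r$ variables the coefficients $w$ and $w+2^j$, one pair for each $0\le j<r$. Give each remaining variable $x_i$ the coefficient $w+c_i$, for an arbitrary $c_i\in\{0,\dots,w-1\}$.

For each $t\in\{0,\dots,w-1\}$, we can choose one variable from each pair so that the chosen variables have total weight $rw+t$. Adding $x_i$ to them gives a feasible set if and only if $t+c_i\le w-1$. The boolean function defined by the constraint therefore determines every $c_i$, and we obtain $2^{r(n-2r)}\ge2^{rn/2}$ distinct functions.

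All these functions are satisfiable, so their encodings contain no empty clause. Up to renaming auxiliary variables, such a formula with at most $L$ literal occurrences is described by $O(L\log(n+L))$ bits. If every one of the functions has an encoding with at most $L$ literal occurrences, then $L\log(n+L)=\Omega(nr)$. Since $r\le n$, this gives $L=\Omega(nr/\log n)$.\qed

\end{document}
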